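# A Short Proof of the Characterization of HTLC-Based Cross-Chain Swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Georgiou, Poon and Chrobak proved in 2024 that a multi-party asset swap has an atomic protocol based on hash time-lock contracts (HTLCs) if and only if its digraph is a reuniclus digraph. We give a short, self-contained proof of this theorem. Necessity follows from one lemma about a single party and a closure argument, with no comparison of timeouts and no analysis of paths. Sufficiency follows from a three-step protocol whose schedule is read off one topological order. The proof also shows that allowing each party several secrets does not enlarge the class of feasible swaps.

## 1 Introduction

The systematic study of multi-party swaps across blockchains began with Herlihy [5]. He described a swap by a strongly connected digraph, with a vertex for each party and an arc for each agreed transfer. A protocol is *atomic* if it completes the swap when everybody cooperates, never harms an honest party, and gives no coalition a reason to deviate. Herlihy constructed such a protocol for every swap digraph, using contracts that store the digraph and verify chains of signatures. He also showed that plain *hash time-lock contracts* (HTLCs) suffice when one vertex meets all cycles. Such digraphs are called *bottleneck digraphs*.

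Clark, Georgiou, Poon and Chrobak [2, 3] determined exactly which swaps can be carried out with HTLCs. Their answer is the class of *reuniclus digraphs*, obtained by gluing bottleneck digraphs together in a tree-like pattern (see Section 4.1).

**Theorem 1** ([2, 3]). *A swap digraph $G$ admits an atomic HTLC-based protocol if and only if it is a reuniclus digraph.*

Necessity is the harder direction. Its proof in [2] rests on thirteen auxiliary statements. They show that a protocol splits into two global phases, relate the timeouts of adjacent contracts, and track hashlocks along paths.

*Our contributions.* We give a simpler proof of Theorem 1, in the same model and without assuming any earlier result. It has three ingredients.

- We restate the reuniclus property in terms of one rooted tree on the parties, which we call a *family tree*. Arcs may only join a parent with a child or join two siblings, and the arcs between siblings must be acyclic. Both directions of the proof use this form.
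- We prove a single fact about arbitrary protocols (Lemma 4), and it concerns only the contracts of one party. Applying the equilibrium condition to that party makes the division into global phases unnecessary.
- We build the tree with a closure argument (Lemma 5). The parties whose chain of parents leads to a suitable root form a set that no arc leaves, so this set contains everybody. This replaces the analysis of paths, as well as the separate proofs that the parent relation is acyclic and connected.

The family tree also shortens the sufficiency proof (Section 4), because all parties can be analyzed together and no longest paths are needed. The necessity proof (Section 5) never uses the limit of one secret per party, so Theorem 1 holds without that limit.

*Related work.* The closest work is [2], of which [3] is the conference version. We know of no proof of Theorem 1 by other authors. Our comparisons and statement numbers refer to [2].

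Several ideas below are borrowed. Lemma 1 is due to Herlihy [5, Lemma 3.3], in the form given in [2, Lemma 1]. Our protocol is Protocol RDP of [2] with a simpler schedule, and RDP extends the single-leader protocol of [5, Section 4.6]. The attack in the second half of Lemma 4, and its use to exclude cycles, come from [5, Lemma 4.11 and Theorem 4.12] and [2, Lemmas 3 and 5]. The parent function in Lemma 5 corresponds to the control relation of [2].

Other work changes the model. Chan, Chrobak and Lesani [1] allow more general preferences, and Xue and Herlihy [6] protect parties against counterparties who abandon a swap. Dübler et al. [4] handle all strongly connected digraphs with a generalization of HTLCs in which one contract can involve several secrets and timeouts.

## 2 Graph Terminology

Digraphs are finite and have no loops or parallel arcs. Paths and cycles are directed. We write $G=(V,A)$ and $n=|V|$. A lone party has nothing to exchange, so we assume $n\ge 2$. We use two standard facts. In a strongly connected digraph, every nonempty proper subset of $V$ is entered by some arc and left by some arc. An acyclic digraph has a topological order, and in particular a vertex with no outgoing arc.

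In a rooted tree, $p(v)$ denotes the parent of a non-root vertex $v$. Distinct vertices with the same parent are *siblings*. The *family* $F_x$ consists of $x$ and its children. For $x\neq y$, we have $F_x\cap F_y=\{y\}$ if $x=p(y)$, and $F_x\cap F_y=\emptyset$ if neither vertex is the parent of the other.

## 3 Multi-Party Asset Swaps

We recall the model of [2]. A *swap digraph* is a strongly connected digraph $G$ whose vertices are the parties. An arc $(u,v)$ stands for an asset that the *seller* $u$ is to transfer to the *buyer* $v$. At the end of any execution, this asset belongs to $u$ or to $v$.

**Secrets and hashlocks.** A party $v$ may generate a *secret* $s_v$ and its *hashlock* $h_v=H(s_v)$, where $H$ is a one-way permutation. Nobody can compute a secret from its hashlock.

**Hash time-lock contracts.** The seller of $(u,v)$ may, at most once, place the asset in a contract with a hashlock $h_x$ and a timeout $\tau$. We call this the contract $(u,v)$ and say that it is *protected by* $x$. The party $x$ can be anyone who has generated a secret. The buyer can inspect the contract, and can *claim* the asset by presenting $s_x$ no later than time $\tau$. A claim reveals $s_x$ to the seller. An asset that is not claimed in time returns to the seller.

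**Swap protocols.** In an *HTLC-based protocol*, the parties generate secrets (at most one each), distribute hashlocks, create contracts and claim assets. They interact in no other way. Time runs in steps $0,1,2,\dots$, and the following rules apply.

- **(m1)** A party's actions at time $t$ are based on what it observed before time $t$. A contract created at time $t$, or a secret revealed at time $t$, can be used from time $t+1$ on.
- **(m2)** The protocol lets a party learn the secret of another party only through a claim on one of its own outgoing contracts.

A party is *honest* if it follows the protocol. The other parties may act arbitrarily. In particular, they may stop, or share their secrets.

In [2], an honest party that detects a deviation may leave the protocol, provided that it does not thereby harm itself. This makes no difference here. The protocol of Section 4 is safe as prescribed, and Section 5 assumes nothing about how honest parties react to deviations.

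**Outcomes.** The *outcome* of a party records which of its incoming and outgoing assets were transferred. It is $\mathrm{Deal}$ if all were, and $\mathrm{NoDeal}$ if none were. An outcome is *acceptable* if the party receives all its incoming assets or loses none of its outgoing assets. The same terms apply to a coalition $C\subseteq V$, using the arcs that enter and leave $C$.

**The preference relation.** Each party or coalition has a partial order on its outcomes, subject to three conditions.

- **(p1)** Receiving additional assets, or keeping additional assets, improves an outcome.
- **(p2)** $\mathrm{NoDeal}$ is better than every unacceptable outcome.
- **(p3)** $\mathrm{Deal}$ is better than $\mathrm{NoDeal}$.

**Protocol properties.** A protocol is *atomic* if it has the following three properties.

- *Liveness:* if all parties are honest, every asset is transferred.
- *Safety:* an honest party gets an acceptable outcome, whatever the others do.
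- *Strong Nash equilibrium:* no coalition can get an outcome better than $\mathrm{Deal}$ while all parties outside it are honest.

**Lemma 1** ([5, 2]). *A live and safe protocol for a swap digraph is atomic.*

*Proof.* Suppose that all parties outside a coalition $C$ are honest. Consider a path that leaves $C$ with its first arc, stays outside $C$, and returns with its last arc. If its last asset is transferred, then so is its first, by safety applied backwards along the path.

By strong connectivity, every arc leaving $C$ begins such a path, and every arc entering $C$ ends one. So if $C$ receives all its incoming assets, it loses all its outgoing assets, and if it loses nothing, it receives nothing. Its outcome is therefore $\mathrm{Deal}$, $\mathrm{NoDeal}$, or unacceptable. By (p2) and (p3), none of these is better than $\mathrm{Deal}$. ∎

## 4 An Atomic Protocol for Reuniclus Digraphs

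We first translate the definition of reuniclus digraphs into a statement about trees. We then use the tree to describe the protocol.

### 4.1 Reuniclus Digraphs and Family Trees

Following [2], a strongly connected digraph $G$ is a *reuniclus digraph* if it is the union of induced subgraphs $G_1,\dots,G_k$, with distinct vertices $b_j\in G_j$ arranged in a rooted tree $K$, such that:

- **(rg1)** Each $G_j$ is strongly connected, and all its cycles pass through $b_j$.
- **(rg2)** If $b_i$ is the parent of $b_j$ in $K$, then $G_i$ and $G_j$ share exactly the vertex $b_j$. All other pairs of these subgraphs are disjoint.

(That the subgraphs cover $G$ is stated in [2] in the discussion following the definition.)

A *family tree* of $G$ is a rooted tree $T$ with vertex set $V$ such that:

- **(ft1)** The two ends of every arc of $G$ lie in a common family of $T$.
- **(ft2)** The arcs of $G$ that join siblings contain no cycle.

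The edges of $T$ need not be arcs of $G$. For example, a bottleneck digraph has a family tree in which a vertex meeting all cycles is the parent of every other vertex.

Given a family tree, call an arc $(u,v)$ *downward* if $u=p(v)$, and *regular* otherwise. By (ft1), a regular arc leads from a vertex to its parent or to a sibling.

**Lemma 2.** *Let $T$ be a family tree of a strongly connected digraph $G$.*

*(a) The regular arcs contain no cycle.*

*(b) Every non-root vertex $v$ has an incoming arc and an outgoing arc within $F_{p(v)}$.*

*Proof.* (a) Depth in $T$ never increases along a regular arc. A cycle of regular arcs would thus use only arcs between siblings, contrary to (ft2).

(b) Let $X$ consist of $v$ and its descendants. Some arc enters $X$ and some arc leaves $X$. The only family that meets both $X$ and its complement is $F_{p(v)}$, and it meets $X$ only in $v$. Now apply (ft1). ∎

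**Lemma 3.** *A strongly connected digraph $G$ is a reuniclus digraph if and only if it has a family tree.*

*Proof.* $(\Rightarrow)$ By (rg2), a vertex common to $G_i$ and $G_j$, for $i\ne j$, is whichever of $b_i,b_j$ is the child of the other. So every vertex $v$ other than the root of $K$ lies in exactly one set $V(G_j)\setminus\{b_j\}$, and the root lies in none. Put $p(v)=b_j$ for this $j$. This defines a tree $T$, namely $K$ with the remaining vertices attached as leaves, and $F_{b_j}=V(G_j)$.

Every arc lies in some $G_j$, which gives (ft1). A cycle of arcs between siblings would lie in some $G_j$ and avoid $b_j$, so (rg1) gives (ft2).

$(\Leftarrow)$ For each non-leaf $x$ of $T$, take the subgraph $G_x$ induced by $F_x$, with designated vertex $x$. Let $K$ be $T$ with its leaves deleted. These subgraphs cover $G$ by (ft1), and they intersect as (rg2) requires. By (ft2), every cycle of $G_x$ contains $x$.

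By Lemma 2(b), we can walk within $G_x$ from any child of $x$, forwards or backwards, for as long as we have not reached $x$. By (ft2), no child is visited twice, so both walks do reach $x$. Hence $G_x$ is strongly connected. ∎

### 4.2 The Protocol

Fix a family tree of $G$. Using Lemma 2(a), name the parties $1,\dots,n$ so that $v<w$ for every regular arc $(v,w)$. Every contract with buyer $v$ will have timeout
$$\tau_v=2n+1-v .$$
All timeouts exceed $n$, and $\tau_w<\tau_v$ for every regular arc $(v,w)$.

> **Protocol for party $v$.**
>
> 1. *At time $0$:* Generate $s_v$ and $h_v$. Create the contracts on all downward arcs leaving $v$, with hashlock $h_v$.
> 2. *At time $v$:* Verify that every incoming arc has a contract with the right asset and timeout $\tau_v$. Verify that the contracts from children have hashlock $h_v$, and that all other incoming contracts have one common hashlock $h$. If any check fails, stop for good. Otherwise create the contracts on all regular arcs leaving $v$, with hashlock $h$.
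> 3. *At time $\tau_v$:* If $v$ is the root, or if a regular arc leaving $v$ has been claimed, then claim all incoming assets. Use $s_v$ for those from children, and the secret revealed by that claim for the others.

If $v$ is not the root, then $h$ is well defined by Lemma 2(b). The root does not need $h$, since all its incoming arcs come from children and all its outgoing arcs are downward.

**Theorem 2.** *Every reuniclus digraph admits an atomic HTLC-based protocol.*

*Proof.* By Lemma 3 the digraph has a family tree, so the protocol above is defined, and it is HTLC-based. By Lemma 1, it suffices to prove liveness and safety.

Say that an honest party *collects* if it makes the claims in Step 3. These claims always succeed, because the party verified the contracts in Step 2 and holds the matching secrets. By the choice of timeouts, we also have:

$(\ast)$ If $v$ is honest and a regular arc $(v,w)$ is claimed, then $v$ collects.

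Indeed, $v$ created this contract, so it passed Step 2, and the claim occurs no later than time $\tau_w<\tau_v$.

*Liveness.* Let all parties be honest. We show by induction on $v$ that $v$ passes Step 2, with $h=h_{p(v)}$ if $v$ is not the root. Consider an arc $(u,v)$. If it is downward, its contract was created at time $0$ with hashlock $h_{p(v)}$. If it is regular, its contract was created at time $u<v$ with hashlock $h_{p(u)}$. This is $h_v$ when $u$ is a child of $v$, and $h_{p(v)}$ when $u$ is a sibling. So all checks succeed.

Next, every party collects, by induction from $n$ down to $1$. The root collects by Step 3. Any other party $v$ has a regular arc $(v,w)$ by Lemma 2(b). Since $w>v$, the party $w$ collects, and then so does $v$ by $(\ast)$.

*Safety.* Suppose that an honest party $v$ loses an asset. If the arc is regular, $v$ collects by $(\ast)$. If it is downward, the claim used $s_v$, which $v$ discloses only when it collects. In both cases $v$ receives all its incoming assets. ∎

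## 5 A Characterization of Digraphs that Admit HTLC-Based Protocols

Theorem 2 is the $(\Leftarrow)$ implication of Theorem 1. For the converse, let $\mathbb P$ be an atomic HTLC-based protocol for a swap digraph $G$.

Fix an execution of $\mathbb P$ in which all parties are honest, and call it the *conforming execution*. By liveness, every contract is created and later claimed in it. Creation times and protecting parties below refer to this execution. Call a contract *foreign* if it is protected by a party other than its seller.

### 5.1 A Basic Property of HTLC-Based Protocols

The buyer of a foreign contract may be able to claim it at once, without the seller's help. The seller must be ready for this when it creates the contract.

**Lemma 4.** *Suppose that $v$ creates at time $t$ a contract $(v,w)$ protected by $x\neq v$. Then every incoming contract of $v$ is created before time $t$ and is protected by $v$ or by $x$.*

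*Proof.* Let $E$ be the execution that agrees with the conforming one before time $t$, in which $v$ stays honest and all other parties do nothing from time $t$ on.

We first show that $v$ has lost no asset before time $t$. Suppose it has. By safety, $v$ obtains all its incoming assets in $E$, although it receives no new contract or secret from time $t$ on. So every incoming asset that $v$ has not claimed before time $t$ can be claimed by $v$ at time $t$.

But then $v$ can profit when all other parties are honest. It follows $\mathbb P$ before time $t$, makes these claims at time $t$, and never creates $(v,w)$. It receives everything and keeps the asset $(v,w)$, which is better than $\mathrm{Deal}$ by (p1). This contradicts the equilibrium property for the coalition $\{v\}$. Thus no outgoing contract of $v$ is claimed before time $t$. By (m2), $v$ has learned no other party's secret by then.

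Now modify $E$ by letting $x$ give $s_x$ to $w$, and letting $w$ claim $(v,w)$ at time $t+1$. This claim is possible. By (m1), $v$ still creates the contract at time $t$, and its timeout is at least $t+1$ because it is claimed in the conforming execution.

So $v$ loses an asset, and by safety it must obtain all its incoming assets. The only incoming contracts it ever has are those created before time $t$, and the only secrets it ever knows are its own and $s_x$. The lemma follows. ∎

### 5.2 Proof of the $(\Rightarrow)$ Implication in Theorem 1

By Lemma 3, it remains to prove the following.

**Lemma 5.** *$G$ has a family tree.*

*Proof.* *The parents.* Suppose that some incoming contract of $v$ is protected by a party $x\ne v$. To claim it, $v$ must learn $s_x$, so by (m2) it has a foreign outgoing contract. If $y$ protects any foreign outgoing contract of $v$, then Lemma 4 gives $x\in\{v,y\}$, and so $y=x$. In particular, $x$ is determined by $v$, and we define $p(v)=x$. If all incoming contracts of $v$ are protected by $v$, we leave $p(v)$ undefined. We have shown:

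$(\dagger)$ If $p(v)$ is defined, then $v$ has a foreign outgoing contract, and all its foreign outgoing contracts are protected by $p(v)$.

*The root.* The foreign contracts contain no cycle, since by Lemma 4 creation times would strictly increase all the way around it. Hence some party $r$ has no foreign outgoing contract. By $(\dagger)$, $p(r)$ is undefined.

*The tree.* Let $S$ be the set of parties from which $r$ is reached by applying $p$ zero or more times. Consider an arc $(u,v)$ with $u\in S$, and let $x$ protect its contract. Then
$$\bigl(x=u\ \text{ or }\ x=p(u)\bigr)\qquad\text{and}\qquad\bigl(x=v\ \text{ or }\ x=p(v)\bigr). \tag{1}$$
The first condition holds by the choice of $r$ if $u=r$, and by $(\dagger)$ otherwise. The second holds by the definition of $p$.

The first condition gives $x\in S$, and the second then gives $v\in S$. So no arc leaves $S$. Since $r\in S$ and $G$ is strongly connected, $S=V$. Therefore $p$ is the parent function of a tree $T$ on $V$ with root $r$, and (1) holds for every arc.

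Condition (1) says that $u,v\in F_x$, which is (ft1). If $u$ and $v$ are siblings, then $v\notin F_u$, so $x\neq u$ and the contract $(u,v)$ is foreign. As the foreign contracts contain no cycle, (ft2) holds too. ∎

This completes the proof of Theorem 1. The same argument also settles two variants, the first of which is in [2].

**Corollary 6.** *Let $G$ be a swap digraph.*

*(a) $G$ has an atomic HTLC-based protocol in which only one party generates a secret if and only if $G$ is a bottleneck digraph.*

*(b) Theorem 1 remains true if each party may generate any number of secrets, with each contract still carrying one hashlock.*

*Proof.* (a) As shown in the proof of Lemma 5, every cycle contains a contract protected by its seller. So every cycle passes through the one party that has a secret. Conversely, a bottleneck digraph has a family tree in which all non-root vertices are leaves. The protocol of Section 4.2 never uses the secret of a leaf, so only the root needs one.

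(b) Sufficiency is unchanged. For necessity, say that a contract is protected by $x$ if its hashlock is any one of those generated by $x$. The proofs of Lemmas 4 and 5 then apply as written, with $s_x$ denoting the secret of the contract under consideration. ∎
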